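\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Dmu}{{\mathcal D}^{s}_{\mu}}
\newcommand{\R}{{\mathbb R}}

\begin{document}

\title[The M-criterion on an ellipsoid]
{A short proof of the M-criterion for zonal Euler flows on an ellipsoid}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Tauchi and Yoneda proved that every nonzero zonal flow on an oblate ellipsoid
which is supported away from the poles satisfies Misio{\l}ek's criterion for a
conjugate point, whereas no zonal flow on the sphere does.
We give a short proof of both theorems by treating vector fields as maps into
$\R^{3}$. On the ellipsoid, one explicit test field works for all nonzero zonal
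flows, and the condition on the support is not needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Jupiter carries long-lived zonal jets, and its surface is visibly oblate.
This led Tauchi and Yoneda \cite{TY} to ask whether the shape of the surface
affects the Lagrangian stability of a zonal flow.
Their setting is that of Arnold \cite{A} and Ebin--Marsden \cite{EM}, in which
an incompressible Euler flow is a geodesic in the group of volume-preserving
diffeomorphisms. A conjugate point along such a geodesic indicates that some
nearby fluid motions refocus, and Misio{\l}ek \cite{M} found a sufficient
condition for one to occur.
Tauchi and Yoneda showed that this condition separates the oblate ellipsoids
from the sphere. The purpose of this paper is to prove their two theorems by a
much shorter computation.

We fix the notation needed for the statements.
Let $M$ be a compact Riemannian surface without boundary, with area form $\mu$
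and Levi-Civita connection $\nabla$, and let $s>3$.
The group of area-preserving $H^{s}$ diffeomorphisms of $M$ is denoted by
$\Dmu(M)$. Its tangent space $T_{e}\Dmu(M)$ at the identity consists of the
divergence-free $H^{s}$ vector fields, which are of class $C^{2}$ by the
Sobolev embedding. We write $(\,\cdot\,,\cdot\,)$ for the $L^{2}$ inner product.
The \emph{Misio{\l}ek curvature} of $V,W\in T_{e}\Dmu(M)$ is
\begin{equation}
\label{eq:MC}
MC_{V,W}:=\big(\nabla_{V}[V,W]+\nabla_{[V,W]}V,\;W\big).
\end{equation}
Its interest comes from the following result, known as the \emph{M-criterion}.
We use it only for Corollary \ref{cor:conj}.

\begin{fact}[{\cite[Lemmas 2 and 3]{M}; see also \cite[Theorem 1]{DMSY}}]
\label{fact:M}
Let $V\in T_{e}\Dmu(M)$ be a stationary solution of the Euler equations.
If $MC_{V,W}>0$ for some $W\in T_{e}\Dmu(M)$, then the geodesic issuing from
$e$ with velocity $V$ contains a point conjugate to $e$.
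\end{fact}

For $a\geq1$, consider the surface
\[
M_{a}:=\{(x,y,z)\in\R^{3}\mid x^{2}+y^{2}=a^{2}(1-z^{2})\}
\]
with the metric induced from $\R^{3}$.
It is an oblate ellipsoid for $a>1$, and $M_{1}=S^{2}$.
A \emph{zonal flow} on $M_{a}$ is a vector field
\begin{equation}
\label{eq:zonal}
V=F(z)(y\partial_{x}-x\partial_{y}),\qquad F:[-1,1]\to\R.
\end{equation}
The main theorems are as follows.

\begin{theorem}
\label{thm:ellipsoid}
Let $s>3$ and $a>1$, and put
\begin{equation}
\label{eq:W}
W:=\lambda\,(a^{2}z\,\partial_{y}-y\,\partial_{z}),
\qquad
\lambda:=(x^{2}+y^{2}+a^{4}z^{2})^{-1/2}.
\end{equation}
Then $W$ is a smooth divergence-free vector field on $M_{a}$, and every zonal
flow $V\in T_{e}\Dmu(M_{a})$ satisfies
\begin{equation}
\label{eq:main}
MC_{V,W}=(a^{2}-1)\int_{M_{a}}\lambda^{4}y^{2}\,|V|^{2}\,\mu .
\end{equation}
In particular, $MC_{V,W}>0$ unless $V=0$.
\end{theorem}

\begin{theorem}
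\label{thm:sphere}
Let $s>3$ and $V,W\in T_{e}\Dmu(S^{2})$. If $V$ is a zonal flow, then
$MC_{V,W}\leq0$.
\end{theorem}

Theorem \ref{thm:sphere} is \cite[Theorem 1.3]{TY}.
Theorem \ref{thm:ellipsoid} contains \cite[Theorem 1.2]{TY}, where $V$ is
supported away from the poles and $W$ depends on $V$.
(The hypothesis $V\neq0$ is tacit there; it is necessary because $MC_{0,W}=0$.)
Since zonal flows are stationary solutions, Fact \ref{fact:M} gives the
following.

\begin{cor}
\label{cor:conj}
Let $s>3$ and $a>1$. The geodesic in $\Dmu(M_{a})$ generated by any nonzero
zonal flow contains a point conjugate to $e$.
\end{cor}

Let us compare the argument with earlier work.
The proof in \cite{TY} parametrizes the meridian by arc length and expands
\eqref{eq:MC} with Christoffel symbols. It then removes the derivatives of $F$
by integrating by parts along the meridian, builds a test field with a cut-off,
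and verifies a differential inequality for the ellipse.
Other formulas for the Misio{\l}ek curvature were obtained later, in terms of
stream functions \cite[Section 3]{TY2} and for multiples of a Killing field
\cite[Lemma 3.1]{LTY}. Preston \cite{P} gave a stronger criterion, which also
detects the conjugate points along rigid rotations of the sphere.
For a zonal flow, these formulas again involve derivatives of $F$.
We use instead an identity in the ambient space (Lemma \ref{lem:ambient}) in
which $V$ is differentiated only along itself.
Thus $F$ appears only as the weight $F^{2}$, and Theorem \ref{thm:ellipsoid}
reduces to differentiating \eqref{eq:W} in Cartesian coordinates.

Three ingredients have precedents.
Lemma \ref{lem:ambient} is equivalent, through the Gauss equation, to an
intrinsic identity that occurs in the derivation of the M-criterion; see the
proof of \cite[Theorem 1]{DMSY}, which follows \cite{M}.
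The field \eqref{eq:W} is, up to sign, the test field of
\cite[Proposition 4.2]{TY} with its cut-off replaced by $1$.
Finally, the last step on the sphere, which combines a vanishing flux with
Wirtinger's inequality, is the same as in \cite{TY}.

Section \ref{sec:prelim} proves the ambient identity, Section \ref{sec:zonal}
specializes it to zonal flows, and Section \ref{sec:main} proves the two
theorems.

\section{Preliminaries}
\label{sec:prelim}

Let $M\subset\R^{3}$ be a smooth compact surface without boundary.
We regard a vector field on $M$ as a map $M\to\R^{3}$.
For a vector field $X$ and a map $A=(A^{1},A^{2},A^{3}):M\to\R^{3}$, let
\[
D_{X}A:=\big(X(A^{1}),X(A^{2}),X(A^{3})\big)
\]
be the componentwise derivative. For maps $A,B:M\to\R^{3}$ we write
$(A,B):=\int_{M}A\cdot B\,\mu$, which extends the $L^{2}$ inner product of
vector fields. For vector fields $X$ and $Y$, the field $\nabla_{X}Y$ is the
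tangential part of $D_{X}Y$, and
\begin{equation}
\label{eq:bracket}
[X,Y]=D_{X}Y-D_{Y}X,\qquad D_{[X,Y]}=D_{X}D_{Y}-D_{Y}D_{X}.
\end{equation}
If $\operatorname{div}X=0$, then
$X(A\cdot B)=\operatorname{div}\big((A\cdot B)X\big)$ has integral zero, so that
\begin{equation}
\label{eq:skew}
(D_{X}A,B)=-(A,D_{X}B)\qquad\text{for }A,B\in C^{1}(M,\R^{3}).
\end{equation}

\begin{lem}
\label{lem:ambient}
For divergence-free $C^{2}$ vector fields $V$ and $W$ on $M$,
\[
MC_{V,W}=(D_{V}V,D_{W}W)-(D_{V}W,D_{V}W).
\]
\end{lem}

\begin{proof}
Since $W$ is tangent to $M$, we may replace $\nabla$ by $D$ in \eqref{eq:MC}.
By \eqref{eq:bracket}, the two terms $D_{V}D_{W}V$ cancel in the sum
\[
D_{V}[V,W]+D_{[V,W]}V=D_{V}D_{V}W-D_{W}D_{V}V .
\]
Take the inner product with $W$ and apply \eqref{eq:skew} to each term.
\end{proof}

\section{Computations for zonal flows}
\label{sec:zonal}

Let $a\geq1$, and let $\theta$ be the longitude on $M_{a}$, so that
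$\partial_{\theta}=x\partial_{y}-y\partial_{x}$.

\begin{prop}
\label{prop:zonal}
Let $V\in T_{e}\Dmu(M_{a})$ be the zonal flow \eqref{eq:zonal}, and let
$W\in T_{e}\Dmu(M_{a})$. Then
\begin{equation}
\label{eq:q}
MC_{V,W}=-\int_{M_{a}}F^{2}q\,\mu,
\qquad\text{where}\quad
q:=|\partial_{\theta}W|^{2}+(x,y,0)\cdot D_{W}W .
\end{equation}
\end{prop}

\begin{proof}
We have $V=-F\partial_{\theta}$, and $F$ is constant on each parallel. Hence
\[
D_{V}W=-F\,\partial_{\theta}W,\qquad D_{V}V=-F^{2}(x,y,0)
\]
away from the poles. Substitute these into Lemma \ref{lem:ambient}.
\end{proof}

Away from the poles, $F^{2}q$ agrees with the continuous function
$|D_{V}W|^{2}-D_{V}V\cdot D_{W}W$. It is therefore bounded, and the poles play
no role in the integrals below.

\section{The main theorems: the ellipsoid and the sphere}
\label{sec:main}

We begin with the ellipsoid.

\begin{proof}[Proof of Theorem \ref{thm:ellipsoid}]
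The unit normal of $M_{a}$ is $N=\lambda\,(x,y,a^{2}z)$, and
\[
W=(0,\;a^{2}z\lambda,\;-y\lambda)=N\times(1,0,0)=N\times\operatorname{grad}x .
\]
Thus $W$ is the rotated gradient of the function $x$ on $M_{a}$, so it is
smooth, tangent and divergence-free.

On $M_{a}$ we have $\lambda^{-2}=a^{2}+a^{2}(a^{2}-1)z^{2}$.
Hence $\lambda$ is a function of $z$ alone, and
$\frac{d}{dz}(z\lambda)=a^{2}\lambda^{3}$. It follows that
\[
\partial_{\theta}W=(0,0,-x\lambda),\qquad
(x,y,0)\cdot D_{W}W=y\,W(a^{2}z\lambda)=-a^{4}\lambda^{4}y^{2}.
\]
By Proposition \ref{prop:zonal}, and because $x^{2}$ and $y^{2}$ have the same
mean on each parallel,
\[
MC_{V,W}
=\int_{M_{a}}F^{2}\big(a^{4}\lambda^{4}y^{2}-\lambda^{2}x^{2}\big)\mu
=\int_{M_{a}}F^{2}\lambda^{4}y^{2}\big(a^{4}-\lambda^{-2}\big)\mu .
\]
Now $a^{4}-\lambda^{-2}=a^{2}(a^{2}-1)(1-z^{2})=(a^{2}-1)(x^{2}+y^{2})$ and
$F^{2}(x^{2}+y^{2})=|V|^{2}$, which gives \eqref{eq:main}.
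The integral in \eqref{eq:main} is positive for $V\neq0$, since $V$ is
continuous and $y\neq0$ on a dense open set.
\end{proof}

We turn to the sphere.

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
By Proposition \ref{prop:zonal}, it suffices to show that
$\int_{0}^{2\pi}q\,d\theta\geq0$ on each parallel.
Let $r$ be the latitude, $c=\cos r$ and $z=\sin r$.
The position vector $p=(c\cos\theta,c\sin\theta,z)$ and the fields
$E_{1}=\partial_{r}p$, $E_{2}=c^{-1}\partial_{\theta}p$ form an orthonormal
basis of $\R^{3}$, with
\[
\partial_{\theta}E_{1}=-zE_{2},\qquad \partial_{\theta}E_{2}=zE_{1}-cp .
\]
Write $W=uE_{1}+vE_{2}$, and denote partial derivatives by subscripts. Then
\begin{equation}
\label{eq:first}
|\partial_{\theta}W|^{2}=(u_{\theta}+zv)^{2}+(v_{\theta}-zu)^{2}+c^{2}v^{2}.
\end{equation}
The third Cartesian component of $W$ is $cu$, and $\operatorname{div}W=0$ reads
$(cu)_{r}=-v_{\theta}$. Hence $W(cu)=vu_{\theta}-uv_{\theta}$.
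Differentiating $p\cdot W=0$ along $W$ gives $p\cdot D_{W}W=-|W|^{2}$, so
\begin{equation}
\label{eq:second}
(x,y,0)\cdot D_{W}W=p\cdot D_{W}W-z\,W(cu)
=-u^{2}-v^{2}-z(vu_{\theta}-uv_{\theta}).
\end{equation}
Adding \eqref{eq:first} and \eqref{eq:second} and using $c^{2}+z^{2}=1$, we find
\[
q=(u_{\theta}^{2}-u^{2})+(v_{\theta}-zu)^{2}+z\,(uv)_{\theta}.
\]
The last term integrates to zero over a parallel, and the middle one is
nonnegative. The flux $c\int_{0}^{2\pi}u\,d\theta$ of $W$ across the parallel
vanishes, by the divergence theorem on a polar cap.
So $u$ has mean zero in $\theta$, and Wirtinger's inequality (immediate from
Parseval's identity) gives
$\int_{0}^{2\pi}(u_{\theta}^{2}-u^{2})\,d\theta\geq0$.
\end{proof}

\begin{remark}
The quantity $q$ has a geometric meaning, which the proofs above do not use.
Let $\gamma(\theta)$ be a parallel and $\varphi_{\tau}$ the flow of $W$.
The first two $\tau$-derivatives of $\varphi_{\tau}$ at $\tau=0$ are $W$ and
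$D_{W}W$, and $\gamma''=-(x,y,0)$. One integration by parts therefore gives
\[
\int_{0}^{2\pi}q\,d\theta
=\frac12\,\frac{d^{2}}{d\tau^{2}}\bigg|_{\tau=0}
\int_{0}^{2\pi}\big|\partial_{\theta}(\varphi_{\tau}\circ\gamma)\big|^{2}d\theta .
\]
Thus $-MC_{V,W}$ is a weighted integral of the second variations of the
energies of the parallels, under a deformation that preserves the areas they
enclose. On the sphere, circles have the least length for a given enclosed
area, so each of these energies is smallest at $\tau=0$.
On an oblate ellipsoid, the flow of \eqref{eq:W} tilts the parallels and lowers
their energies. This makes precise the picture sketched at the end of
\cite[Section 5]{TY}.
\end{remark}

\end{document}
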